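\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\newcommand{\CZ}{\mathbb{C}}
\newcommand{\QZ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\name}[1]{\textsc{#1}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ddiv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title[3-dimensional $SL_2(\CZ)$-varieties with Picard number one]
{On 3-dimensional $SL_2(\CZ)$-varieties with Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \name{Kebekus}' classification of the
$\QZ$-factorial terminal projective threefolds of \name{Picard} number~1
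on which a semisimple group acts with 2-dimensional generic orbits. Such
a threefold contains a copy of $\CZ^3$ which is invariant under a
\name{Borel} subgroup of $SL_2$, and its \name{Cox} ring can be read off
from this chart.

Up to the last step, the argument needs only that the singularities are
$\QZ$-factorial and isolated. In this generality the threefold is a
smooth quadric or a weighted projective space $\PZ_{(1,1,a,b)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relatively minimal projective threefolds which are quasihomogeneous
under a non-solvable linear algebraic group were classified in
\cite{Keb98}. One case, that of \name{Picard} number~1 where a semisimple
group has 2-dimensional generic orbits, was settled separately in
\cite{Keb00}. The proof given there studies the fibers of a categorical
quotient and their neighborhoods, and then treats three types of generic
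orbit in turn. It relies on the classification of $SL_2$-surfaces, on
\name{B\u{a}descu}'s results about ample divisors, on cyclic coverings and
on the classification of 3-dimensional terminal singularities. We are not
aware of another proof; for related results on $SL_2$-threefolds see
\cite{Arz97} and \cite{Nak98}.

The argument presented here uses none of these tools, and the type of the
generic orbit plays no role in it. We first find an open set
$\CZ^3\subset X$ on which a \name{Borel} subgroup of $SL_2$ acts in an
explicit way (proposition~\ref{prop:chart}). It shows that the highest
weight vectors in the \name{Cox} ring of $X$ generate a polynomial ring in
three variables, two of which are $SL_2$-invariant. A \name{Hesse}
covariant then forces the third to have weight 1 or 2, and this determines
$X$ (proposition~\ref{prop:class}). In the last section, one inequality for
cyclic quotient singularities gives the main result of \cite{Keb00}. All
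varieties are defined over $\CZ$.

\begin{thm}[\name{Kebekus}]\label{thm:main}
Suppose that a semisimple linear algebraic group $S$ acts algebraically,
with generic orbits of dimension 2, on a projective threefold $X$. If
$\rho(X)=1$ and if $X$ has at most $\QZ$-factorial terminal singularities,
then $X$ is isomorphic to $\PZ_3$, $\PZ_{(1,1,1,2)}$, $\PZ_{(1,1,2,3)}$ or
the smooth quadric $Q_3\subset\PZ_4$.
\end{thm}

Two observations are taken from \cite[sect.~4]{Keb00}, where they are
derived from the classification of surfaces: all invariant divisors pass
through one curve, and a torus acts with weights of one sign at a point of
that curve. Our chart is the open cell of \name{Bia{\l}ynicki-Birula}
\cite{BB73}, and its product structure is an instance of the local
structure theorem of \name{Brion}, \name{Luna} and \name{Vust}
\cite{BLV86}. We prove directly what is needed of all this. Studying a
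\name{Cox} ring through its highest weight vectors is also an established
method, see \cite{Bri07} and, for actions of complexity one, \cite{Vez20}.
Affine $SL_2$-varieties are treated by means of the raising and lowering
derivations in \cite{Fre21}.

\section{On the Existence of an Affine Chart}

Write $G=SL_2(\CZ)$. Let $T$ be the diagonal torus, $B=TU$ the upper
triangular group with unipotent part $U$, and $B^-$ the lower triangular
group. A vector has weight $k$ if $\operatorname{diag}(\lambda,\lambda^{-1})$
multiplies it by $\lambda^k$. The standard elements $E,F\in\mathfrak{sl}_2$
raise and lower weights by 2. This section proves the following.

\begin{prop}\label{prop:chart}
Let $X$ be a normal $\QZ$-factorial projective threefold with $\rho(X)=1$
and finite singular set. Let $G$ act on $X$ non-trivially and without a
dense orbit. Then there is a $B$-invariant affine open set
$\Omega\subset X$ such that
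\begin{enumerate}
\item $\mathcal O(\Omega)=\CZ[s,t,u]$ is a polynomial ring, the variables
are weight vectors of negative weights, and $E$ acts as
$\partial/\partial u$;
\item $H:=X\setminus\Omega$ is a prime divisor which is not $G$-invariant.
\end{enumerate}
\end{prop}

We need three general facts.
\begin{description}
\item[Ampleness] Since $X$ is $\QZ$-factorial and $\rho(X)=1$, every prime
divisor has an ample multiple. It therefore meets every closed curve in
$X$.

\item[Invariants] By \name{Rosenlicht}'s theorem \cite{Ros56}, invariant
rational functions separate the orbits in some dense open set. As there is
no dense orbit, we may fix a non-constant $\varphi\in\CZ(X)^G$. The
connected group $G$ preserves each component of $\ddiv\varphi$, so $X$
contains two distinct $G$-invariant prime divisors $D_0$ and $D_\infty$.

\item[Linearization] Since $\Pic(G)=0$, every line bundle on a normal
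$G$-variety admits a $G$-linearization \cite[2.4]{KKLV89}.
\end{description}

Using a very ample line bundle, embed $X$ equivariantly into the space
$\PZ(W)$ of lines in a $G$-module $W$, in such a way that $X$ spans
$\PZ(W)$. The action is non-trivial, so the lowest weight $-n$ of $W$ is
negative. Let $W'$ be the corresponding weight space, and let $w\mapsto w'$
be the projection $W\to W'$ along the other weight spaces. Set
$$
\Omega:=\{[w]\in X \mid w'\neq0\}.
$$
This set is open, and it is not empty because $X$ spans $\PZ(W)$.

\begin{lem}\label{lem:point}
The space $W'$ is a line. The point $x:=\PZ(W')$ is a smooth point of $X$,
and $Gx\cong\PZ_1$.
\end{lem}

\begin{proof}
For $[w]\in\Omega$ we have
$[w']=\lim_{\lambda\to0}\operatorname{diag}(\lambda,\lambda^{-1})[w]\in X$.
Hence $[w]\mapsto[w']$ maps $\Omega$ onto $Y:=X\cap\PZ(W')$. Since $\Omega$
is irreducible and spans $\PZ(W)$, its image $Y$ is irreducible and spans
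$\PZ(W')$.

A point $y\in Y$ is fixed by $B^-$, but not by $G$, because $n\ne 0$. Thus
$Gy\cong G/B^-\cong\PZ_1$, and $y$ is the only $B^-$-fixed point on this
curve. Distinct points of $Y$ therefore give distinct curves. Each of these
orbits meets the invariant divisors $D_0$ and $D_\infty$, and so is
contained in both. But $D_0\cap D_\infty$ contains only finitely many
curves. It follows that $Y$ is finite, hence a single point $x$, and that
$\dim W'=1$. Finally, the singular set of $X$ is finite and $G$-invariant,
so it does not meet the curve $Gx$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:chart}]
By lemma~\ref{lem:point}, the projection $W\to W'\cong\CZ$ is a linear form
$\ell\in W^*$. It has weight $n$, and the remaining weights of $W^*$ are
smaller. So $\ell$ is a highest weight vector, and
$\Omega=X\cap\{\ell\neq0\}$ is affine and $B$-invariant. The ring
$A:=\mathcal O(\Omega)$ is generated by the functions $\ell'/\ell$, where
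$\ell'\in W^*$ has weight less than $n$. These have negative weights and
vanish at $x$. Thus $A=\CZ\oplus\mm$, where the maximal ideal $\mm$ of $x$
is the sum of the negative weight spaces.

The element $E$ acts on $A$ as a locally nilpotent derivation with kernel
$A^U$. Since $EF\ell=n\ell$, the function $u:=F\ell/(n\ell)$, which has
weight $-2$, satisfies $Eu=1$. If $f\in A$ is annihilated by $E^{k+1}$, then
$E^kf\in A^U$, and $f-u^kE^kf/k!$ is annihilated by $E^k$. By induction,
$A$ is generated by $A^U$ and $u$.

The space $\mm/\mm^2$ is therefore spanned by $u$ and by weight vectors from
$A^U\cap\mm$. It has dimension 3 because $x$ is a smooth point, and
$u\notin\mm^2$ because $E(\mm^2)\subset\mm$. Choose weight vectors
$s,t\in A^U\cap\mm$ such that $s,t,u$ give a basis of $\mm/\mm^2$. By the
graded \name{Nakayama} lemma they generate $A$, and they are algebraically
independent since $\dim A=3$. This proves (1).

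The hyperplane section $X\setminus\Omega$ is a union of prime divisors
$H_1,\dots,H_r$. As $A$ is factorial and its units are constant, the $H_i$
form a basis of $\Cl(X)$. By $\QZ$-factoriality, $\Pic(X)$ has finite index
in $\Cl(X)$, so $\Pic(X)\cong\ZZ^r$. Its divisible subgroup $\Pic^0(X)$ must
be trivial, whence $r=\rho(X)=1$. The complete curve $Gx$ meets the affine
set $\Omega$ but cannot lie in it. So neither $\Omega$ nor $H$ is
$G$-invariant.
\end{proof}

\section{Generators of the Cox Ring}

The chart $\Omega$ suffices to identify $X$.

\begin{prop}\label{prop:class}
Under the assumptions of proposition~\ref{prop:chart}, either $X\cong Q_3$
or $X\cong\PZ_{(1,1,a,b)}$ for some positive integers $a$ and $b$.
\end{prop}

The proof consists of two lemmata on the graded domain
$$
R:=\bigoplus_{k\geq0}R_k,\qquad R_k:=H^0(X,\mathcal O_X(kH)).
$$
Since a multiple of $H$ is ample, $X\cong\Proj R$. Let $z\in R_1$ be the
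canonical section, whose divisor is $H$. Every element of $R_k$ has the form
$fz^k$ with $f\in\CZ[s,t,u]$, and $R$ has transcendence degree 4. A
homogeneous element is divisible by $z$ if and only if it vanishes along the
prime divisor $H$. Hence \emph{$zR$ is a prime ideal}.

Sections of $\mathcal O_X(kH)$ may be computed on the smooth locus of $X$,
where $\mathcal O_X(H)$ is a line bundle. A linearization of this bundle
makes $G$ act on the graded ring $R$, compatibly with its action on $\CZ(X)$
and on divisors. A section is determined by its divisor up to a scalar. As
$H$ is invariant under $B$ but not under $G$, the section $z$ is a highest
weight vector of some weight $d\geq1$. It generates an irreducible
$G$-module $V\subset R_1$ with basis $z,Fz,\dots,F^dz$.

Let $D_s$ and $D_t$ be the closures in $X$ of the planes $\{s=0\}$ and
$\{t=0\}$ in $\Omega$. The functions $s$ and $t$ are not constant, so
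$\ddiv s=D_s-aH$ and $\ddiv t=D_t-bH$ with $a,b\geq1$. The sections
$$
\sigma:=sz^a\in R_a\qquad\text{and}\qquad\tau:=tz^b\in R_b
$$
have divisors $D_s$ and $D_t$.

\begin{lem}\label{lem:gen}
The sections $\sigma$ and $\tau$ are $G$-invariant, and every highest weight
vector in $R$ has the form $P(\sigma,\tau)z^k$ with a polynomial $P$ and
$k\geq0$. The ring $R$ is generated by $V$, $\sigma$ and $\tau$.
\end{lem}

\begin{proof}
Let $-p$ and $-q$ be the weights of $s$ and $t$, and set $\psi:=s^q/t^p$.
The $G$-invariant function $\varphi$ is independent of $u$. So $\varphi$ and
$\psi$ both lie in $\CZ(s,t)^T$. This field has transcendence degree 1, for
it consists of the rational functions in a single monomial in $s^{\pm1}$ and
$t^{\pm1}$. Hence $\psi$ is algebraic over $\CZ(\varphi)$, and its $G$-orbit
is finite. Since $G$ has no proper subgroup of finite index, $\psi$ is
$G$-invariant, and so are the components $D_s$ and $D_t$ of its divisor.
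Thus $G$ preserves the lines $\CZ\sigma$ and $\CZ\tau$. Having no
non-trivial character, it fixes $\sigma$ and $\tau$.

If $fz^k\in R_k$ is $U$-invariant, then so is $f$, which means that
$f\in\CZ[s,t]$. Therefore
$$
R^U\subset\CZ[s,t,z]\subset\CZ[\sigma,\tau,z,z^{-1}].
$$
In the last ring, the monomial $\sigma^i\tau^jz^k$ has weight $kd$. So a
weight vector in $R^U$ has the form $P(\sigma,\tau)z^k$, and $k\geq0$
because highest weights are non-negative.

The subalgebra generated by $V$, $\sigma$ and $\tau$ is thus a $G$-submodule
of $R$ which contains all highest weight vectors. By complete reducibility
it equals $R$.
\end{proof}

Write $z_1:=Fz$ and $z_2:=F^2z$.

\begin{lem}\label{lem:hesse}
Either $d=1$, or $d=2$ and $2zz_2-z_1^2=P(\sigma,\tau)$ for a polynomial $P$
which is weighted homogeneous of degree 2.
\end{lem}

\begin{proof}
Assume that $d\geq2$, and consider the \name{Hesse} covariant
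$$
\Delta:=d\,zz_2-(d-1)z_1^2\in R_2,
$$
which has weight $2d-4$. From $Ez=0$, $Ez_1=dz$ and $Ez_2=2(d-1)z_1$ we get
$E\Delta=0$. The prime ideal $zR$ does not contain $z_1$, since
$zR\cap R_1=\CZ z$. Hence it does not contain $\Delta$. So $\Delta$ is a
highest weight vector which is not divisible by $z$, and
lemma~\ref{lem:gen} gives $\Delta=P(\sigma,\tau)$. Comparing weights, we
find $2d-4=0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:class}]
If $d=1$, then $R$ is generated by $z,z_1,\sigma,\tau$. Having transcendence
degree 4, it is the polynomial ring in these elements, and
$X\cong\PZ_{(1,1,a,b)}$.

If $d=2$, then $R$ is generated by $z,z_1,z_2,\sigma,\tau$. Regarded as a
polynomial in five variables, the relation of lemma~\ref{lem:hesse} is
irreducible, being linear in $z_2$ with coprime coefficients. For reasons of
dimension it generates all relations:
$$
R\cong\CZ[z,z_1,z_2,\sigma,\tau]/\bigl(2zz_2-z_1^2-P(\sigma,\tau)\bigr).
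$$
There are two possibilities.
\begin{description}
\item[$P$ has a linear term] Say this term involves $\tau$. Then $b=2$ and
$P=c\tau+P_0(\sigma)$ with $c\neq0$. Eliminating $\tau$ gives
$R=\CZ[z,z_1,z_2,\sigma]$, so that $X\cong\PZ_{(1,1,1,a)}$.

\item[$P$ has no linear term] Then $P$ is a quadratic form in those of the
variables $\sigma,\tau$ which have degree 1. Since $R/zR$ is a domain,
$z_1^2+P$ is irreducible, and so $P$ has rank 2. Hence $a=b=1$, and $X$ is a
quadric of rank 5 in $\PZ_4$.\qedhere
\end{description}
\end{proof}

\section{An Application to Terminal Threefolds}

It remains to decide which of the spaces $\PZ_{(1,1,a,b)}$ are terminal. We
use the \name{Reid}--\name{Tai} criterion \cite[(4.11)]{Reid87}: if $\ZZ_m$
acts on $\CZ^3$ with weights $(w_1,w_2,w_3)$, freely in codimension one,
then the quotient is terminal if and only if
$$
\overline{kw_1}+\overline{kw_2}+\overline{kw_3}>m
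\qquad\text{for } k=1,\dots,m-1.
$$
The bar denotes the residue in $\{0,\dots,m-1\}$. We begin by noting that
the list in theorem~\ref{thm:main} cannot be shortened.

\begin{example}
All four varieties are $\QZ$-factorial and have \name{Picard} number~1.
Their only singularities are of type $\frac12(1,1,1)$ or $\frac13(1,1,2)$,
and these satisfy the criterion. Let $SL_2$ act on the first two coordinates
of $\PZ_{(1,1,a,b)}$ by its standard representation, and on $Q_3$ through
$SO_3\subset SO_5$. In each case the generic orbit is a surface.
\end{example}

\begin{lem}\label{lem:terminal}
If $\PZ_{(1,1,a,b)}$ is terminal and $a\leq b$, then $(a,b)$ is one of
$(1,1)$, $(1,2)$ and $(2,3)$.
\end{lem}

\begin{proof}
The chart where the last coordinate does not vanish is the quotient of
$\CZ^3$ by $\ZZ_b$, acting with weights $(1,1,a)$. This action is free in
codimension one. If $b>1$, the criterion for $k=1$ reads $2+\overline a>b$,
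so that $\overline a=b-1$. Hence $b$ divides $a+1$, which is also true if
$b=1$. By symmetry, $a$ divides $b+1$. The first condition leaves only
$a=b=1$ or $b=a+1$. In the latter case, the second condition says that $a$
divides 2.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
A terminal variety is normal and is smooth in codimension two
\cite[cor.~5.18]{KM98}, so $X$ has finite singular set. The identity
component of $S$ acts non-trivially on $X$, and it is generated by the
images of the homomorphisms $SL_2\to S$ associated with the roots. Through
one of these homomorphisms, $SL_2$ therefore acts non-trivially on $X$. Its
orbits lie in $S$-orbits, so none of them is dense. By
proposition~\ref{prop:class}, $X$ is isomorphic to $Q_3$ or to some
$\PZ_{(1,1,a,b)}$, and lemma~\ref{lem:terminal} completes the proof.
\end{proof}

\begin{thebibliography}{KKLV89}

\bibitem[Arz97]{Arz97}
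I.~V.~Arzhantsev, \emph{On $SL_2$-actions of complexity one}, Izv. Math.
\textbf{61} (1997), 685--698.

\bibitem[BB73]{BB73}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic
groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BLV86]{BLV86}
M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques},
Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[Bri07]{Bri07}
M.~Brion, \emph{The total coordinate ring of a wonderful variety},
J. Algebra \textbf{313} (2007), 61--99.

\bibitem[Fre21]{Fre21}
G.~Freudenburg, \emph{Actions of $SL_2(k)$ on affine $k$-domains and
fundamental pairs}, arXiv:2108.12021.

\bibitem[Keb98]{Keb98}
S.~Kebekus, \emph{Relatively minimal quasihomogeneous projective 3-folds},
arXiv:math/9805042.

\bibitem[Keb00]{Keb00}
S.~Kebekus, \emph{On the classification of 3-dimensional
$SL_2(\CZ)$-varieties}, Nagoya Math. J. \textbf{157} (2000), 129--147.
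Numbering as in arXiv:math/9805043.

\bibitem[KKLV89]{KKLV89}
F.~Knop, H.~Kraft, D.~Luna and Th.~Vust, \emph{Local properties of algebraic
group actions}, in: Algebraische Transformationsgruppen und
Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 63--76.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Nak98]{Nak98}
T.~Nakano, \emph{Projective threefolds on which $SL(2)$ acts with
2-dimensional general orbits}, Trans. Amer. Math. Soc. \textbf{350} (1998),
2903--2924.

\bibitem[Rei87]{Reid87}
M.~Reid, \emph{Young person's guide to canonical singularities}, in:
Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, part~1, Amer.
Math. Soc., 1987, 345--414.

\bibitem[Ros56]{Ros56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J.
Math. \textbf{78} (1956), 401--443.

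\bibitem[Vez20]{Vez20}
A.~Vezier, \emph{Equivariant Cox ring}, arXiv:2009.08675.

\end{thebibliography}

\end{document}
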